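\documentclass{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\AT}{AT}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\begin{document}

\title{Truncated polynomials and Alon-Tarsi number of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu strengthened Thomassen's theorem on 5-choosability by proving that every planar graph
has Alon-Tarsi number at most 5. We give a shorter proof. It shows that, once the fifth
powers of all variables are set to zero, the graph polynomial of a planar graph divides
the product of their fourth powers. The induction step has a single case, and the algebra
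consists of two one-line identities. The proof uses no orientations or Eulerian subgraphs
and tracks no coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Every planar graph is 5-choosable by a theorem of Thomassen \cite{Thomassen}, and an
example of Voigt \cite{Voigt} shows that 5 cannot be replaced by 4. Thomassen's induction
has since been adapted to several stronger properties, among them on-line choosability
\cite{Schauz}. Our subject is the algebraic strengthening found by Zhu.

\begin{thm}[\cite{Zhu}]\label{thm:intro}
Every planar graph $G$ satisfies $\AT(G)\le 5$.
\end{thm}

Zhu's proof follows a coefficient of the graph polynomial through Thomassen's induction.
Variants of it appear in \cite{Zajac} and \cite{BGGSZ}. Gu and Zhu \cite{GuZhu} shortened
it by adding auxiliary vertices, which make the unwanted Eulerian subgraphs cancel in
pairs. Kozik and Podkanowicz \cite{KP} extended the Alon-Tarsi formula to weighted
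orientations and obtained a suitable orientation from Schnyder woods. Zhou, Zhu and Zhu
\cite{ZZZ} combined the weighted formula with a notion of acyclicity for weighted
orientations, which they verified by Thomassen's induction.

We prove Theorem \ref{thm:intro} directly from the definition of the graph polynomial, by
changing the statement that the induction carries. Instead of asserting that a coefficient
is nonzero, we assert that one element of a truncated polynomial ring \emph{divides}
another. Divisibility is transitive and is preserved when both sides are multiplied by
the same element, so the statements for two parts of a graph combine with no argument
about cancellation. The recursion is Thomassen's, with its two cases merged into one. The
trick of replacing $y-x$ by $y^2-x^2$ comes from \cite{GuZhu,KP}, and our two identities
are algebraic counterparts of the arc deletion of \cite{ZZZ}.

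Section \ref{sec:prelim} introduces the ring and a way of splitting a plane graph, and
Section \ref{sec:proof} contains the proof. Section \ref{sec:earlier}, which the proof
does not depend on, compares it with the earlier ones.

\section{Preliminaries}\label{sec:prelim}

\subsection{Alon-Tarsi method}
All graphs are finite and simple. Each vertex $v$ has its own variable $x_v$, and for a
set $S$ of vertices we write $x_S=\prod_{v\in S}x_v$. The \emph{graph polynomial} of $G$ is
\[
    f_G=\prod_{uv\in E(G)}(x_u-x_v).
\]
It is homogeneous, and it is defined up to a sign that will not matter.

\begin{defn}[\cite{JT}]
The \emph{Alon-Tarsi number} $\AT(G)$ is the least $k$ such that some monomial with all
exponents smaller than $k$ has a nonzero coefficient in $f_G$.
\end{defn}

Alon and Tarsi \cite{AT} showed that every graph $G$ is $\AT(G)$-choosable.

\subsection{Truncated polynomials}
Fix a finite set $V$ containing the vertices of all graphs under discussion, and let
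\[
    R=\mathbb{Z}[x_v : v\in V]\,/\,(x_v^5 : v\in V).
\]
Passing to $R$ erases exactly the monomials that have an exponent of 5 or more. So the
definition of $\AT(G)$ can be restated as follows.

\begin{fact}\label{fact:ring}
We have $\AT(G)\le 5$ if and only if $f_G\neq 0$ in $R$.
\end{fact}

From now on we compute in $R$, and $p\mid q$ means that $q=pr$ for some $r\in R$. Since
$x^5=0$, any two variables $x,y$ satisfy
\begin{align}
    x^4\,(y-x) &= x^4\,y, \label{eq:one}\\
    x^3\,(y-x)(y+x) &= x^3\,y^2. \label{eq:two}
\end{align}

\subsection{Near triangulations}
A \emph{near triangulation} is a plane graph whose outer face is bounded by a cycle and
whose other faces are bounded by triangles. We also count a single edge as a near
triangulation. The set of vertices on the outer face of $G$ is denoted by $\partial G$.
A \emph{root} of $G$ is an ordered pair $(a,b)$ such that $ab$ is an edge of the outer face.

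\begin{lem}\label{lem:split}
Let $G$ be a near triangulation with at least three vertices and with a root $(a,b)$.
Then $G$ contains a near triangulation $G_1$ with root $(a,b)$, a near triangulation
$G_2$ with a root $(w,v)$, and a set $U\subseteq\partial G_1\setminus\partial G$ such that
\begin{enumerate}
    \item[(i)] $V(G_1)\cup V(G_2)=V(G)$ and $V(G_1)\cap V(G_2)=\{w\}$;
    \item[(ii)] $E(G)$ is the disjoint union of $E(G_1)$, $E(G_2)$ and
        $\{vu : u\in U\cup\{b\}\}$;
    \item[(iii)] $\partial G$ is the disjoint union of $\partial G_1\setminus U$ and
        $\partial G_2\setminus\{w\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a,b,v$ be consecutive on the outer cycle. Turn around $v$ through the inside of this
cycle, starting at $b$, and list the neighbors $b,u_1,\dots,u_k,w$ of $v$, stopping at the
first $w\ne b$ that lies in $\partial G$. Put $U=\{u_1,\dots,u_k\}$, which may be empty.
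The inner faces are triangles, so $bu_1\dots u_kw$ is a path (see Figure \ref{fig:split}).

The edge $vw$ cuts $G$ into two parts that share only this edge and its ends. Let $G_2$ be
the part without $b$; it is just the edge $vw$ if $vw$ lies on the outer cycle. In the
other part, the neighbors of $v$ are exactly $b,u_1,\dots,u_k,w$. Delete $v$ from that
part to obtain $G_1$. On its outer face the path $bvw$ is thereby replaced by
$bu_1\dots u_kw$, so $G_1$ is bounded by a cycle through $ab$ or, if $k=0$ and $w=a$, is
just the edge $ab$. Properties (i)--(iii) can be read off from this description.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
    \coordinate (b) at (0,0);    \coordinate (a) at (4,0);
    \coordinate (v) at (0,2.6);  \coordinate (w) at (4,2.6);
    \coordinate (p) at (1.1,1);  \coordinate (q) at (2.4,1.7);
    \draw[fill=black!10] (a)--(b)--(p)--(q)--(w) to[bend left=50] (a);
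    \draw[fill=black!10] (v)--(w) to[bend right=50] (v);
    \draw (v)--(b) (v)--(p) (v)--(q);
    \foreach \n in {a,b,v,w,p,q} \fill (\n) circle (2pt);
    \node[below] at (a) {$a$};   \node[below] at (b) {$b$};
    \node[left] at (v) {$v$};    \node[above right] at (w) {$w$};
    \node[below right] at (p) {$u_1$};
    \node[below right] at (q) {$u_k$};
    \node at (3.6,0.8) {$G_1$};  \node at (2,3.03) {$G_2$};
\end{tikzpicture}
\caption{The splitting of Lemma \ref{lem:split}.}
\label{fig:split}
\end{figure}

\section{Divisibility and Alon-Tarsi numbers of planar graphs}\label{sec:proof}

For a near triangulation $G$ with a root $(a,b)$, define
\[
    \Phi(G,a,b)=x_a^2\,x_b\;x_{\partial G}^2\; f_G .
\]
The monomial in front of $f_G$ has exponent 4 at $a$, exponent 3 at $b$, and exponent 2 at
every other vertex of the outer face.

\begin{prop}\label{prop:main}
For every near triangulation $G$ with a root $(a,b)$, the element $\Phi(G,a,b)$ divides
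$x_{V(G)}^4$ in $R$.
\end{prop}

\begin{proof}
We use induction on the number of vertices. If $G$ is the edge $ab$, then by \eqref{eq:one}
\begin{equation}\label{eq:base}
    \pm\Phi(G,a,b)=x_a^4\,x_b^3\,(x_b-x_a)=x_a^4\,x_b^4 .
\end{equation}

Otherwise, apply Lemma \ref{lem:split}. By (i), both $G_1$ and $G_2$ are smaller than $G$. Put
\[
    A=x_a^2\,x_b\;x_{\partial G_1\setminus U}^2\;f_{G_1},
    \qquad
    B=x_{\partial G_2\setminus\{v,w\}}^2\;f_{G_2},
\]
so that $\Phi(G_1,a,b)=x_U^2A$ and $\Phi(G_2,w,v)=x_w^4x_v^3B$. By (ii) and (iii),
\[
    \Phi(G,a,b)=\pm\,A\,B\;x_v^2\,(x_v-x_b)\prod_{u\in U}(x_u-x_v).
\]
The product \eqref{eq:base} is a factor of $A$, so $A$ is a multiple of $x_b^4$. By
\eqref{eq:one} we may therefore replace $x_v-x_b$ with $x_v$, which raises $x_v^2$ to
$x_v^3$. Now multiply by $\prod_{u\in U}(x_u+x_v)$. By \eqref{eq:two}, each factor
$x_u-x_v$ turns into $x_u^2$. This gives the first line below, and the induction
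hypothesis for $G_1$ and for $G_2$ gives the other two:
\begin{alignat*}{2}
    \Phi(G,a,b)\;
      &\mid\; x_U^2A\cdot x_v^3B
      &&=\;\Phi(G_1,a,b)\cdot x_v^3B\\
      &\mid\; x_{V(G_1)}^4\cdot x_v^3B
      &&=\;x_{V(G_1)\setminus\{w\}}^4\cdot\Phi(G_2,w,v)\\
      &\mid\; x_{V(G_1)\setminus\{w\}}^4\cdot x_{V(G_2)}^4\;
      &&=\;x_{V(G)}^4 . \qedhere
\end{alignat*}
\end{proof}

Zhu's theorem follows at once.

\begin{thm}\label{thm:main}
Every planar graph $G$ satisfies $\AT(G)\le 5$.
\end{thm}

\begin{proof}
Extend $G$ to a plane triangulation $H$ and choose a root $(a,b)$ of $H$. By Proposition
\ref{prop:main},
\[
    f_G \;\mid\; f_H \;\mid\; \Phi(H,a,b) \;\mid\; x_{V(H)}^4\neq 0 .
\]
Hence $f_G\ne 0$ in $R$, and Fact \ref{fact:ring} applies.
\end{proof}

\section{Divisibility and the earlier proofs}\label{sec:earlier}

\subsection{Exponents and lists}
Think of a factor $x_v^j$ as saying that $v$ has $5-j$ colors left. The monomial in
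$\Phi(G,a,b)$ then describes Thomassen's hypothesis: lists of sizes 1 and 2 at the root,
of size 3 elsewhere on the outer face, and of size 5 inside. Identities \eqref{eq:one} and
\eqref{eq:two} say that a vertex with one or two colors left can be detached from a
neighbor at a cost of one or two of that neighbor's colors. For lists, this is the arc
deletion of Zhou, Zhu and Zhu \cite{ZZZ}, whose argument is the closest to ours.

To pass from such deletions to the graph polynomial, they build a weighted orientation,
check that every nonempty subdigraph has a dominating arc, deduce that there is no
nonempty weighted Eulerian subdigraph, and apply the weighted coefficient formula of
\cite{KP}. In $R$ a deletion is itself an identity, so these four steps are not needed.
Likewise, \eqref{eq:two} replaces the auxiliary vertices and the parity-reversing
bijection of Gu and Zhu \cite{GuZhu}, and transitivity of divisibility replaces their
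product lemma for Eulerian subgraphs. Both papers treat a chord of the outer cycle as a
separate case. Here the only chord that matters is $vw$, and it is simply the root of $G_2$.

\subsection{Constructed orientation}
The same computation recovers, without Schnyder woods, the key proposition of Kozik and
Podkanowicz. They orient a graph and give each edge $e$ a positive integer
\emph{strength} $d(e)$. The \emph{augmented in-degree} of a vertex is the total strength
of the edges entering it. An \emph{Eulerian structure} is a set of edges in which, at
every vertex, the entering edges and the leaving edges have the same total strength.

\begin{prop}[\cite{KP}, for triangulations]
Every near triangulation has an orientation with strengths 1 and 2 in which all augmented
in-degrees are at most 4 and the only Eulerian structure is the empty one.
\end{prop}

\begin{proof}
Choose a root $(a,b)$. If $G$ is a single edge, orient it $a\to b$ with strength 1.
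Otherwise orient $G_1$ and $G_2$ recursively, and add $b\to v$ with strength 1 and
$v\to u$ with strength 2 for all $u\in U$. The root edge always ends up as $a\to b$ with
strength 1.

For every integer $t$ we have $x^4(y+tx)=x^4y$ and $x^3(y^2+tx^2)=x^3y^2$. Repeat the
proof of Proposition \ref{prop:main} with these identities, replacing $f_G$ by the product
below. No multiplier is needed now, so each divisibility becomes an equality, and we get
\[
    x_a^2\,x_b\;x_{\partial G}^2
    \prod_{e=(p\to q)}\bigl(x_q^{d(e)}+t\,x_p^{d(e)}\bigr)=x_{V(G)}^4 .
\]
Taking $t=0$ shows that the augmented in-degree of each vertex is 4 minus its exponent in
$x_a^2x_bx_{\partial G}^2$. For $t=1$, the product expands into one term with coefficient
1 for each orientation of $G$. Hence, with the strengths kept fixed, exactly one
orientation has these augmented in-degrees. Reversing a nonempty Eulerian structure would
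produce a second one.
\end{proof}

\section{Final thoughts}

The proof above is about as long as Thomassen's proof of 5-choosability, and the only
algebra it takes is \eqref{eq:one} and \eqref{eq:two}. Since the divisibility holds over
$\mathbb{Z}$, it also gives Theorem \ref{thm:main} over every field, a fact already
recorded in \cite{BGGSZ}. Like the argument of \cite{KP}, it exhibits a multiple of $f_G$
and does not point to a particular monomial of $f_G$.

Grytczuk and Zhu \cite{GrytczukZhu} proved that deleting a suitable matching from a planar
graph lowers the bound to 4, and \cite{GuZhu} simplifies that proof as well. We have not
treated this result. It would be worth knowing whether it follows from an equally short
chain of divisibilities in the ring where fourth powers vanish.

\begin{thebibliography}{99}

\bibitem{AT}
N.~Alon and M.~Tarsi, Colorings and orientations of graphs,
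\emph{Combinatorica} 12 (1992), 125--134.

\bibitem{BGGSZ}
B.~Bosek, J.~Grytczuk, G.~Gutowski, O.~Serra and M.~Zaj\k{a}c,
Graph polynomials and group coloring of graphs, arXiv:2012.03230.

\bibitem{GrytczukZhu}
J.~Grytczuk and X.~Zhu, The Alon-Tarsi number of a planar graph minus a matching,
\emph{J. Combin. Theory Ser. B} 145 (2020), 511--520.

\bibitem{GuZhu}
Y.~Gu and X.~Zhu, The Alon-Tarsi number of planar graphs -- a simple proof,
arXiv:2203.16308.

\bibitem{JT}
T.~R.~Jensen and B.~Toft, \emph{Graph Coloring Problems}, Wiley, New York, 1995.

\bibitem{KP}
J.~Kozik and B.~Podkanowicz, Schnyder woods and Alon-Tarsi number of planar graphs,
\emph{Electron. J. Combin.} 31(1) (2024), P1.59.

\bibitem{Schauz}
U.~Schauz, Mr.~Paint and Mrs.~Correct, \emph{Electron. J. Combin.} 16 (2009), R77.

\bibitem{Thomassen}
C.~Thomassen, Every planar graph is 5-choosable,
\emph{J. Combin. Theory Ser. B} 62 (1994), 180--181.

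\bibitem{Voigt}
M.~Voigt, List colourings of planar graphs, \emph{Discrete Math.} 120 (1993), 215--219.

\bibitem{Zajac}
M.~Zaj\k{a}c, Laurent polynomials of planar graphs, arXiv:1912.03396.

\bibitem{ZZZ}
H.~Zhou, J.~Zhu and X.~Zhu, Arc-weighted acyclic orientation of graphs, arXiv:2308.15853.

\bibitem{Zhu}
X.~Zhu, The Alon-Tarsi number of planar graphs,
\emph{J. Combin. Theory Ser. B} 134 (2019), 354--358.

\end{thebibliography}

\end{document}
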